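\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline\Omega_{#1}\mathsf{#2}}}
\newcommand{\Fa}{\mathfrak F}
\newcommand{\Li}{\mathfrak L}
\newcommand{\Lc}{\mathfrak L_c}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\step}{\mathsf{step}}
\newcommand{\malcev}{\mathbin{\mbox{\textcircled{\scriptsize$m$}}}}

\title[Cluster words determine aperiodic pseudowords]
{A short proof that cluster words determine aperiodic pseudowords}
\author{Claude}
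\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M07, 20M05. Secondary 06A05, 68Q45}
\keywords{Free pro-aperiodic semigroup, pseudoword, equidivisibility,
  labeled linear order, Green's relations.}

\begin{document}

\begin{abstract}
  Almeida, Costa, Costa and Zeitoun proved that a pseudoword over the
  pseudovariety of finite aperiodic semigroups is determined by the
  labeled linear order of its factorizations. We give a short
  self-contained proof, based on compactness, equidivisibility and one
  induction on Green's relations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The elements of a relatively free profinite semigroup, known as
pseudowords, are limits of finite words. A finite word is a linear
order with a letter at each position, and one may ask whether this
description survives the passage to the limit. Representations by
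labeled linear orders were found by Almeida and Weil~\cite{AW} for the
pseudovariety~\pv R, and by Moura~\cite{Moura} for~\pv{DA}.

The pseudovariety \pv A of finite aperiodic semigroups was treated by
Almeida, Costa, Costa and Zeitoun~\cite{ACCZ}. They order the
factorizations of a pseudoword into two factors and label the isolated
points of the resulting linear order by letters, obtaining what they
call its cluster word. Their main theorem says that pseudowords
over~\pv A with isomorphic cluster words are equal. They deduce it from
a theorem on the recognition of cluster words by finite unambiguous
semigroups, by way of the Birget--Rhodes expansion. The proof of the
recognition theorem involves minimum ideals in categories of
transitions, the structure of stabilizers, and a long analysis of the
non-isolated points.

Another approach is that of van Gool and Steinberg~\cite{GS}, who
identify pseudowords over~\pv A with complete first-order theories of
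pseudofinite words. They have also considered the prime models of these
theories~\cite{Gool}. As we understand it, this gives the shortest
earlier route to the theorem: one shows that the labeled points of the
cluster word form the prime model, from which the theory is recovered.
That route needs, besides model theory, the theorems of
Sch\"utzenberger~\cite{Sch} and of McNaughton and Papert~\cite{MP}, by
which every language recognized by a finite aperiodic monoid is
first-order definable.

The proof given here uses neither of these theorems, nor any of the
tools from~\cite{ACCZ} listed above. Its idea is the following. Let $u$
and $v$ have isomorphic cluster words, and let $\varphi$ be a
continuous homomorphism into a finite aperiodic monoid. Cut $u=xay$ at
the letter where the image of the prefix enters the $\cR$-class
of~$\varphi(u)$. This letter is visible in the cluster word, so there is
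a matching cut $v=x'ay'$. By induction we have $\varphi(x)=\varphi(x')$,
whence $\varphi(v)\leq_{\cR}\varphi(u)$. By symmetry, $\varphi(u)$ and
$\varphi(v)$ are $\cH$-equivalent, and so they are equal.

This cut is borrowed from Sch\"utzenberger's argument~\cite{Sch}, and
ending with an appeal to symmetry is familiar from work on~\pv{DA}
(see~\cite{DGK}). Sch\"utzenberger has to control prefixes, suffixes and
forbidden factors. Here the induction is on both pseudowords at once,
and the third ingredient is not needed. The auxiliary facts about
factorizations are essentially known; we indicate their sources and
prove them all.

Sections~\ref{sec:prelim} and~\ref{sec:equi} contain standard material,
and Section~\ref{sec:step} describes the points that carry labels. The
main theorem is proved in Section~\ref{sec:cluster}, where it is also
extended to other pseudovarieties, such as~\pv{DA}.
Section~\ref{sec:rec} is a supplement, not used in that proof. It shows
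that the same cut yields the recognition theorem of~\cite{ACCZ}, under
a weaker hypothesis.

\section{Preliminaries}
\label{sec:prelim}

General references for finite and profinite semigroups
are~\cite{Almeida,RS}. We fix a finite alphabet~$A$, and $a,b$ always
stand for letters. Let $\Om AA$ be the free pro-aperiodic semigroup
on~$A$, and let $F=(\Om AA)^I$ be the monoid obtained by adjoining an
isolated identity~$1$. Every homomorphism from $A^*$ to a finite
aperiodic monoid extends continuously to~$F$. Moreover, the following
hold.
\begin{enumerate}[label=(F.\arabic*),leftmargin=*]
\item\label{F1} The monoid $F$ is compact and metrizable, and $A^*$ is
  dense in it. The fibers of the continuous homomorphisms from $F$ to
  finite aperiodic monoids form a basis of its topology.
\item\label{F2} If $xy=1$, then $x=y=1$. If $xy\in A$, then $x=1$ or
  $y=1$.
\end{enumerate}
For~\ref{F2}, map $\Om AA$ to the semigroup $A\cup\{0\}$ in which all
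products are~$0$. By~\ref{F1}, disjoint closed subsets of $F\times F$
can be separated by a clopen set. Also, $F=\{1\}\cup AF=\{1\}\cup FA$,
because these sets are closed and contain~$A^*$.

We use two elementary facts about Green's relations in a finite
monoid~$M$. The first is \emph{stability}: if $s<_{\cR}t$ or
$s<_{\cL}t$, then $s<_{\cJ}t$, that is, $MsM\subsetneq MtM$. The second
is that, if $M$ is aperiodic, then $\cH=\cR\cap\cL$ is the equality
relation.

\section{Equidivisibility}
\label{sec:equi}

The two results of this section are known
\cite[Lemmas~2.5 and~4.8]{AC09}; see also~\cite{HRS,GS}. The second is
needed even to define cluster words. Proofs are included for
completeness.

\begin{Lemma}\label{l:lift}
  If a sequence of words $w_n$ converges to $xy$ in~$F$, then there are
  factorizations $w_n=x_ny_n$ in $A^*$ with $x_n\to x$ and $y_n\to y$.
\end{Lemma}

\begin{proof}
  Let $\varphi\colon F\to M$ be a continuous homomorphism into a finite
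  monoid satisfying $m^k=m^{k+1}$ for all $m\in M$. For a word $z$, put
  \[
    D(z)=\{(\varphi(z_1),\varphi(z_2)):z=z_1z_2,\ z_1,z_2\in A^*\}.
  \]
  The set $D(z)$ determines $\varphi(z)$, and
  \[
    D(zz')=D(z)\,(1,\varphi(z'))\cup(\varphi(z),1)\,D(z').
  \]
  So the kernel of $D$ is a congruence of finite index. The quotient is
  aperiodic, since $D(z^{2k+1})=D(z^{2k+2})$: any cut of $z^{2k+1}$
  leaves at least $k$ copies of $z$ on one side, and any cut of
  $z^{2k+2}$ leaves at least $k+1$. Hence $D$ extends to a locally
  constant mapping on~$F$. Approximating $x$ and $y$ by words, we get
  $(\varphi(x),\varphi(y))\in D(xy)$, and $D(xy)=D(w_n)$ for large~$n$.
  As $\varphi$ is arbitrary, the factorization of $w_n$ nearest to
  $(x,y)$ converges to $(x,y)$.
\end{proof}

\begin{Prop}\label{p:equi}
  The monoid $F$ is \emph{equidivisible}: if $xy=x'y'$, then there is
  $t\in F$ such that either $x'=xt$ and $y=ty'$, or $x=x't$ and
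  $y'=ty$.
\end{Prop}

\begin{proof}
  Take words $w_n\to xy$ and apply Lemma~\ref{l:lift} twice, to get
  $w_n=x_ny_n=x'_ny'_n$. By symmetry, we may assume that, for
  infinitely many~$n$, there is a word $t_n$ with $x'_n=x_nt_n$ and
  $y_n=t_ny'_n$. Let $t$ be an accumulation point of these words.
\end{proof}

In particular, \emph{letters cancel}: if $ax=by$, or if $xa=yb$, then
$a=b$ and $x=y$. Indeed, \ref{F2} forces $t=1$ in
Proposition~\ref{p:equi}.

\section{Step points}
\label{sec:step}

We follow the terminology of~\cite{ACCZ}. For $w\in F$, let $\Fa(w)$ be
the compact space of all pairs $(x,y)\in F\times F$ with $xy=w$. An
element $t\in F$ is a \emph{transition} from $(x,y)$ to $(x',y')$ if
$x'=xt$ and $y=ty'$. Write $p\leq q$ when there is a transition from $p$
to~$q$. This quasi-order on $\Fa(w)$ is total by equidivisibility, and
it is closed by compactness. Identifying $p$ and $q$ whenever
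$p\leq q\leq p$, we obtain a linearly ordered set $\Li(w)$, whose ends
are the classes of $(1,w)$ and $(w,1)$.

In both $\Fa(w)$ and $\Li(w)$, we write $p<q$ if $q\not\leq p$. We write
$p\prec q$ if $p<q$ and there is no $r$ with $p<r<q$; then $q$ is a
\emph{successor} of~$p$, and $p$ is a \emph{predecessor} of~$q$. The
\emph{step points} of $\Li(w)$ are its two ends and the points having a
successor or a predecessor. They form the set $\step(w)$, and the
remaining points are called \emph{stationary}.

Call $p\in\Fa(w)$ \emph{rigid} if $1$ is the only transition from $p$ to
itself. The pairs $(1,w)$ and $(w,1)$ are rigid. A rigid pair is alone
in its class: if $s$ is a transition from $p$ to $q$ and $t$ is one from
$q$ to~$p$, then $st=1$, so $s=1$ and $q=p$. We identify a rigid pair
with its class. The aim of this section is to see that these are the
step points (cf.~\cite[Propositions~6.6, 6.7 and~7.5]{ACCZ}).

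\begin{Lemma}\label{l:letter}
  Let $p=(x,ay)$ and $q=(xa,y)$. If $p<q$, then $p\prec q$, and both $p$
  and $q$ are rigid.
\end{Lemma}

\begin{proof}
  Let $t\neq1$ be a transition from $p$ to some~$r$. As letters cancel,
  we have $t=at'$, where $t'$ is a transition from $q$ to~$r$. Thus
  $q\leq r$. This excludes $r=p$, so $p$ is rigid. It also applies to
  every $r>p$, so $p\prec q$. The rigidity of $q$ is dual.
\end{proof}

\begin{Lemma}\label{l:cross}
  Let $C$ be a clopen subset of $\Fa(w)$ containing $(1,w)$ but not
  $(w,1)$. Then $w=xay$ for some $x,a,y$ with $(x,ay)\in C$ and
  $(xa,y)\notin C$.
\end{Lemma}

\begin{proof}
  Write $C=K\cap\Fa(w)$ with $K$ clopen in $F\times F$, and take words
  $w_n\to w$. For large~$n$ we have $(1,w_n)\in K$ and
  $(w_n,1)\notin K$. Reading $w_n$ letter by letter, we find
  $w_n=x_na_ny_n$ with $(x_n,a_ny_n)\in K$ and $(x_na_n,y_n)\notin K$.
  Let $(x,a,y)$ be an accumulation point of $(x_n,a_n,y_n)_n$.
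\end{proof}

\begin{Prop}\label{p:step}
  Let $w\in F$.
  \begin{enumerate}[label=$(\alph*)$,leftmargin=*]
  \item\label{step-a} If $p\prec q$ in $\Fa(w)$, then $p=(x,ay)$ and
    $q=(xa,y)$ for some $x,a,y$.
  \item\label{step-b} The step points of $\Li(w)$ are the rigid pairs.
    Each of them has a successor unless it is $(w,1)$, and a predecessor
    unless it is $(1,w)$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  \ref{step-a} The set $C=\{r:r\leq p\}$ and its complement
  $\{r:q\leq r\}$ are both closed. Lemma~\ref{l:cross} therefore gives
  $(x,ay)\leq p<q\leq(xa,y)$ for some $x,a,y$. By Lemma~\ref{l:letter},
  the outer pairs are consecutive and rigid, so they are $p$ and~$q$.

  \ref{step-b} Step points are rigid by \ref{step-a} and
  Lemma~\ref{l:letter}. A rigid pair other than $(w,1)$ has the form
  $(x,ay)$. A transition $t$ from $(xa,y)$ to it would give the
  transition $at\neq1$ from $(x,ay)$ to itself. Hence $(x,ay)<(xa,y)$,
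  and Lemma~\ref{l:letter} provides a successor. The case of
  predecessors is dual.
\end{proof}

\section{Cluster words}
\label{sec:cluster}

\begin{Def}
  The \emph{cluster word} $\Lc(w)$ of $w\in F$ is the ordered set
  $\Li(w)$ together with the labeling of its step points given by
  $\ell(x,ay)=a$ and $\ell(w,1)=1$. An \emph{isomorphism} of cluster
  words is an order isomorphism that preserves labels.
\end{Def}

A step point $p$ splits $\Lc(w)$ into the intervals $[(1,w),p]$ and
$[p,(w,1)]$. Both inherit the labeling, except that $p$ receives the
label $1$ in the first. The next lemma is a special case
of~\cite[Proposition~12.1]{ACCZ}.

\begin{Lemma}\label{l:split}
  If $p=(x,y)$ is a step point of $\Li(w)$, then the mappings
  $(r,s)\mapsto(r,sy)$ and $(r,s)\mapsto(xr,s)$ respectively induce
  isomorphisms
  \[
    \Lc(x)\cong[(1,w),p]\qquad\text{and}\qquad\Lc(y)\cong[p,(w,1)].
  \]
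\end{Lemma}

\begin{proof}
  The first mapping preserves transitions and, by the definition
  of~$\leq$, it sends $\Fa(x)$ onto $\{q\in\Fa(w):q\leq p\}$. To see that
  it reflects the order, let $rs=r's'=x$ and let $t$ be a transition
  from $(r,sy)$ to $(r',s'y)$. Thus $r'=rt$ and $s\cdot y=ts'\cdot y$. By
  equidivisibility, there is $z$ such that $zy=y$ and either $sz=ts'$ or
  $ts'z=s$. Multiplying on the left by~$r$ gives $xz=x$ in both cases.
  Since $p$ is rigid, we get $z=1$. Hence $s=ts'$, and $t$ is a
  transition from $(r,s)$ to $(r',s')$. The second mapping is dual, and
  both clearly preserve labels.
\end{proof}

\begin{Lemma}\label{l:drop}
  Let $\varphi\colon F\to M$ be a continuous homomorphism into a finite
  monoid, and let $w\in F$. If $\varphi(w)<_{\cR}1$, then there are step
  points $(x,ay)\prec(xa,y)$ of $\Li(w)$ such that
  \[
    \varphi(xa)\mathrel{\cR}\varphi(w)<_{\cJ}\varphi(x).
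  \]
  Dually, if $\varphi(w)<_{\cL}1$, then there are step points
  $(x,ay)\prec(xa,y)$ such that
  $\varphi(ay)\mathrel{\cL}\varphi(w)<_{\cJ}\varphi(y)$.
\end{Lemma}

\begin{proof}
  Lemma~\ref{l:cross}, applied to
  $C=\{(x,y)\in\Fa(w):\varphi(w)<_{\cR}\varphi(x)\}$, gives $w=xay$ with
  $\varphi(xa)\mathrel{\cR}\varphi(w)<_{\cR}\varphi(x)$. Then
  $x\notin xaF$, so $(x,ay)<(xa,y)$. It remains to invoke
  Lemma~\ref{l:letter} and stability.
\end{proof}

We can now prove the main theorem, which is \cite[Theorem~8.7]{ACCZ}.

\begin{Thm}\label{t:main}
  Two elements $u,v$ of $\Om AA$ are equal if and only if
  $\Lc(u)\cong\Lc(v)$.
\end{Thm}

\begin{proof}
  Fix a continuous homomorphism $\varphi\colon F\to M$ into a finite
  aperiodic monoid. By~\ref{F1}, it suffices to show that
  $\Lc(u)\cong\Lc(v)$ implies $\varphi(u)=\varphi(v)$, for all
  $u,v\in F$. If this fails, choose a counterexample for which
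  \[
    |M\varphi(u)M|+|M\varphi(v)M|
  \]
  is as large as possible.

  We claim that $\varphi(v)\leq_{\cR}\varphi(u)$. This is clear if
  $\varphi(u)\mathrel{\cR}1$. Otherwise, take the step points
  $(x,ay)\prec(xa,y)$ of $\Li(u)$ given by Lemma~\ref{l:drop}. An
  isomorphism $\Lc(u)\to\Lc(v)$ sends them to consecutive points, the
  first of which is labeled~$a$. By Proposition~\ref{p:step}, these have
  the form $(x',ay')\prec(x'a,y')$. Restricting the isomorphism to the
  intervals ending at $(x,ay)$ and $(x',ay')$, we obtain
  $\Lc(x)\cong\Lc(x')$ from Lemma~\ref{l:split}. Since
  \[
    M\varphi(x)M\supsetneq M\varphi(u)M
    \quad\text{and}\quad
    M\varphi(x')M\supseteq M\varphi(v)M,
  \]
  the pair $x,x'$ is not a counterexample. Hence
  $\varphi(x)=\varphi(x')$, and
  \[
    \varphi(v)=\varphi(x'ay')\leq_{\cR}\varphi(x'a)
    =\varphi(xa)\mathrel{\cR}\varphi(u),
  \]
  as claimed.

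  The second half of Lemma~\ref{l:drop}, together with the intervals
  starting at $(xa,y)$ and $(x'a,y')$, gives
  $\varphi(v)\leq_{\cL}\varphi(u)$ in the same way. The choice of the
  counterexample is symmetric in $u$ and~$v$, so the reverse
  inequalities hold as well. Thus $\varphi(u)\mathrel{\cH}\varphi(v)$,
  and aperiodicity yields $\varphi(u)=\varphi(v)$, a contradiction.
\end{proof}

The proof gives more. Let \pv{LI} be the pseudovariety of finite locally
trivial semigroups, and let $\malcev$ denote the Mal'cev product.

\begin{Cor}\label{c:general}
  Theorem~\ref{t:main} remains true with $\Om AV$ in place of $\Om AA$,
  for every pseudovariety $\pv V\subseteq\pv A$ such that
  $\pv V=\pv{LI}\malcev\pv V$. In particular, it holds for~\pv{DA}.
\end{Cor}

\begin{proof}
  Sections~\ref{sec:step} and~\ref{sec:cluster} use only \ref{F1},
  \ref{F2} and equidivisibility. For $F=(\Om AV)^I$, the first two hold
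  because $\pv{LI}\subseteq\pv V\subseteq\pv A$. The third is a theorem
  of Almeida and Costa~\cite{AC17}: if $\pv V=\pv{LI}\malcev\pv V$, then
  $\Om AV$ is equidivisible.
\end{proof}

\section{Recognition of cluster words}
\label{sec:rec}

We return to $F=(\Om AA)^I$. Let $S$ be a finite aperiodic semigroup and
let $\varphi\colon A\to S$ be a mapping, whose continuous homomorphic
extension $F\to S^I$ is also denoted by~$\varphi$. The order
$\leq_{\cL}$ of $S$ is \emph{unambiguous} if any two elements with a
common lower bound are comparable. For $s\in S$, the set
$\Fa(s)\subseteq S^I\times S^I$ and its transitions are defined as in
Section~\ref{sec:step}. A subset of $\Li(w)$ is \emph{left cofinal} at
$c$ if it meets ${]}q,c{[}$ for every $q<c$, and \emph{right cofinal} at
$c$ if it meets ${]}c,q{[}$ for every $q>c$.

\begin{Def}[{\cite[Definition~8.2]{ACCZ}}]
  The pair $(\varphi,s)$ \emph{recognizes} $\Lc(w)$ if some mapping
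  $g\colon\step(w)\to\Fa(s)$ has the following properties:
  \begin{enumerate}[label=(R.\arabic*),leftmargin=*]
  \item\label{R1} $g(1,w)=(1,s)$ and $g(w,1)=(s,1)$;
  \item\label{R2} if $p\prec q$, then $\varphi(\ell(p))$ is a transition
    from $g(p)$ to $g(q)$;
  \item\label{R3} at each stationary point, a fiber of $g$ is left
    cofinal if and only if it is right cofinal.
  \end{enumerate}
\end{Def}

The next result is \cite[Theorem~8.6]{ACCZ}, where both $\leq_{\cL}$ and
$\leq_{\cR}$ are assumed to be unambiguous.

\begin{Thm}\label{t:rec}
  Suppose that the order $\leq_{\cL}$ of $S$ is unambiguous, and let
  $w\in\Om AA$ and $s\in S$. Then $(\varphi,s)$ recognizes $\Lc(w)$ if
  and only if $\varphi(w)=s$.
\end{Thm}

We use one lemma for each direction. Call $h\colon\step(w)\to S^I$ a
\emph{run} on~$w$ if $h(q)=h(p)\varphi(\ell(p))$ whenever $p\prec q$, and
if every fiber of $h$ that is right cofinal at a stationary point is
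also left cofinal there. By Lemma~\ref{l:split}, a run on $w$ restricts
to runs on $x$ and on~$y$, for each step point $(x,y)$.

\begin{Lemma}\label{l:run}
  If the order $\leq_{\cL}$ of $S$ is unambiguous, then
  $h(w,1)=h(1,w)\varphi(w)$ for every $w\in F$ and every run $h$ on~$w$.
\end{Lemma}

\begin{proof}
  Choose a counterexample with $\varphi(w)$ maximal for $\leq_{\cJ}$.
  Then $w\neq1$, so $\varphi(w)\in S$. Call a step point $(x,y)$
  \emph{good} if $h(x,y)=h(1,w)\varphi(x)$, and \emph{bad} otherwise.
  The point $(w,1)$ is bad, and the successor of a good point is good.

  By Lemma~\ref{l:drop}, there is a step point $r$ such that
  $\varphi(w)<_{\cJ}\varphi(x)$ for all $(x,y)<r$, and
  $\varphi(w)\mathrel{\cR}\varphi(x)$ for all $(x,y)\geq r$. The step
  points below $r$ are good, by maximality. Hence so is~$r$.

  Let $p=(x,y)\geq r$ be a step point. The second half of
  Lemma~\ref{l:drop} gives step points $(x_1,bx_2)\prec(x_1b,x_2)$ of
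  $\Li(x)$ with
  $\varphi(bx_2)\mathrel{\cL}\varphi(x)<_{\cJ}\varphi(x_2)$. Restricting
  $h$ to $x$ and then to~$x_2$, and using maximality again, we get
  \[
    h(p)=h(x_1b,x_2y)\varphi(x_2)=h(x_1,bx_2y)\varphi(bx_2)
    \leq_{\cL}\varphi(x).
  \]
  So, if $p'=(x',y')\geq r$ is a step point with $h(p')=h(p)$, then
  $\varphi(x)$ and $\varphi(x')$ are $\leq_{\cL}$-comparable. They are
  also $\cR$-equivalent, hence equal by stability and aperiodicity. We
  have shown that \emph{no fiber of $h$ contains both a good and a bad
    point of $[r,(w,1)]$}.

  The bad points have an infimum $c\geq r$ in $\Li(w)$. Indeed, the
  closed intervals $[l,p]$ of $\Fa(w)$, with $p$ bad and $l$ a lower
  bound of the bad points, have a common element by compactness. If $c$
  were a step point, then by Proposition~\ref{p:step} it would be bad
  and have a good predecessor, which is impossible. So $c$ is
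  stationary, $c>r$, and the bad points are right cofinal at~$c$. As
  $S^I$ is finite, the bad points in some fiber of $h$ are right cofinal
  at~$c$. This fiber then meets ${]}r,c{[}$, where all step points are
  good, a contradiction.
\end{proof}

The second lemma is \cite[Lemma~7.12]{ACCZ}.

\begin{Lemma}\label{l:clopen}
  Every nonempty clopen subset $C$ of $\Fa(w)$ has a maximum and a
  minimum, and they are step points.
\end{Lemma}

\begin{proof}
  Write $C=K\cap\Fa(w)$ with $K$ clopen in $F\times F$, and take words
  $w_n\to w$. By Lemma~\ref{l:lift}, for large $n$ some factorization of
  $w_n$ lies in~$K$. Let $(x_n,y_n)$ be the one with $x_n$ longest.
  Passing to a subsequence, we may assume that
  $(x_n,y_n)\to p=(x,y)\in C$. Suppose that $t\neq1$ is a transition
  from $p$ to some $(xt,z)\in C$. Then $y=tz$, and Lemma~\ref{l:lift}
  gives $y_n=t_nz_n$ with $t_n\to t$ and $z_n\to z$. For large~$n$, we
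  have $t_n\neq1$ and $(x_nt_n,z_n)\in K$, contrary to the choice
  of~$x_n$. Hence $p$ is rigid and is the maximum of~$C$. The case of
  the minimum is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rec}]
  Suppose that $g$ satisfies \ref{R1}--\ref{R3}. Its first component is
  a run, since each fiber of that component is a finite union of fibers
  of~$g$. Lemma~\ref{l:run} and~\ref{R1} give $s=\varphi(w)$.

  Conversely, let $s=\varphi(w)$ and put
  $g(x,y)=(\varphi(x),\varphi(y))$. Condition~\ref{R1} is clear, and
  \ref{R2} follows from Proposition~\ref{p:step}. For~\ref{R3}, suppose
  that $g^{-1}(z)$ is left cofinal at a stationary point~$c$, and let
  $q>c$. Choose a clopen set $U\subseteq\Fa(w)$ containing all pairs
  $\leq c$ and no pair $\geq q$. By Lemma~\ref{l:clopen}, the nonempty
  clopen set $\{(x,y)\in U:(\varphi(x),\varphi(y))=z\}$ has a maximum
  $p<q$, which is a step point. Left cofinality excludes $p<c$, and
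  $p\neq c$ because $c$ is stationary. Hence $g^{-1}(z)$ meets
  ${]}c,q{[}$, so it is right cofinal at~$c$. The reverse implication is
  dual.
\end{proof}

\end{document}
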